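\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Four-manifolds with many flats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C22, 53C24}

\begin{document}
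\begin{abstract}
We classify closed Riemannian $4$-manifolds of higher rank, with no assumption on their curvature. The universal covering either splits off a line, or is a product of two surfaces whose metric may be sheared by a pair of Killing fields. The same holds for complete $4$-manifolds with finite volume and bounded curvature. In particular, $S^2\times S^2$ is the only closed simply-connected $4$-manifold that admits a metric of higher rank.
\end{abstract}
\maketitle

\section{Introduction}

A complete Riemannian manifold has \emph{higher rank} if every geodesic carries a nonzero parallel Jacobi field orthogonal to it. Riemannian products and most symmetric spaces have this property, and the problem of \emph{rank rigidity} is to find out what else does. In this paper we solve that problem for closed manifolds of dimension four.

Products are not the only examples in this dimension. Let $(\Sigma_1,g_1)$ and $(\Sigma_2,g_2)$ be complete surfaces with Killing fields $K_1$ and $K_2$, such that $|K_1|\,|K_2|<1$ on $\Sigma_1\times\Sigma_2$. Their \emph{sheared product} is $\Sigma_1\times\Sigma_2$ with the metric $g$ whose dual is
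\begin{equation}\label{eq:shear}
g^{-1}=g_1^{-1}+g_2^{-1}+K_1\otimes K_2+K_2\otimes K_1 .
\end{equation}
This is the Riemannian product if one of the $K_i$ is zero. For compact surfaces, it is a Cheeger deformation \cite{ch} of a product metric along a diagonal flow. Sheared products have higher rank, by the mechanism behind the examples of Spatzier and Strake \cite{spst}, and they can be irreducible. Our main result says that nothing else occurs.

\begin{mainthm}\label{thm:A}
Let $M$ be a complete $4$-manifold with finite volume and bounded curvature, for instance a closed one. Then $M$ has higher rank if and only if its universal covering is isometric to $N^3\times\R$ or to a sheared product of two surfaces.
\end{mainthm}

Most earlier results restrict the sign of the curvature. Ballmann \cite{ba} and Burns and Spatzier \cite{busp} showed that higher rank manifolds with finite volume and bounded nonpositive curvature are locally reducible or locally symmetric. This was extended by Eberlein and Heber \cite{ebhe}, and by Watkins \cite{wa} to manifolds without focal points. Molina and Olmos \cite{mool} assume instead that the flats are compact. With no such hypothesis, the problem was solved in dimension three by Bettiol and Schmidt \cite{besc}: the universal covering splits off a line. Lin \cite{lin} proved three-dimensional analogues for spherical and hyperbolic rank. As far as we know, Theorem~\ref{thm:A} is the first classification of this kind beyond dimension three.

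When the Euler characteristic is nonzero, shearing is only possible on spheres.

\begin{mainthm}\label{thm:B}
A closed $4$-manifold with $\chi(M)\neq0$ has higher rank if and only if its universal covering is a Riemannian product of two surfaces or a sheared product of two spheres of revolution. In particular, a closed simply-connected $4$-manifold admits a metric of higher rank if and only if it is diffeomorphic to $S^2\times S^2$.
\end{mainthm}

The proof is built on the key idea of \cite{besc}. Parallel Jacobi fields define a distribution on each unit tangent sphere, as in Chi \cite{chi}. This distribution is totally geodesic, so it exponentiates to flats, and rigidity comes from the fact that great circles, or lines in a flat, are forced to meet. In \cite{besc}, total geodesy is derived from the pointwise sign of the curvature, which is special to dimension three. We show that it holds in every dimension and for any curvature (Lemma~\ref{lemma:totgeo}).

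In dimension four, the flats through a point no longer form an open book. If some Jacobi operator has rank $2$, we study the four-dimensional space of infinitesimal deformations of a flat. It singles out one or two directions in the flat, which lead respectively to a parallel vector field or to a sheared product. Otherwise, the curvature tensor has nullity at least $2$ everywhere. The nonflat regions are then local products, by a theorem of Florit and Ziller \cite{flzi}. However, they may accumulate on one another in complicated ways, and their global arrangement is left open in \cite{flzi}. We get around this with an estimate for nullity leaves near a flat hypersurface (Lemma~\ref{lemma:strip}), which is where the curvature bound is needed.

\begin{mainthm}\label{thm:C}
The curvature bound in Theorem~\ref{thm:A} can be omitted if $M$ is real-analytic, or if its curvature tensor has nullity at most $1$ at some point.
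\end{mainthm}

Unlike \cite{besc}, we use finite volume throughout, and we do not know whether the classification holds for all complete $4$-manifolds.

The paper is organized as follows. Section~\ref{sec:prelim} contains preliminary material, and flats are constructed in Section~\ref{sec:flats}. The two cases described above are treated in Sections~\ref{sec:rank2} and \ref{sec:cn2}. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

All manifolds are smooth and connected, and $M$ is complete. We write $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=\la R(X,Y)Z,W\ra$. The geodesic with initial velocity $v$ is $\gamma_v$, and the \emph{Jacobi operator} of $v$ is $\J_v=R(\cdot,v)v$. The \emph{nullity} at a point is the space of vectors killed by all $R(X,Y)$. A \emph{flat} is a totally geodesic isometric immersion $\R^2\to M$. If $M$ has finite volume, then recurrent vectors are dense in the unit tangent bundle $SM$, by the Poincar\'e recurrence theorem.

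\subsection{Parallel sections}
Let $E\to M$ be a vector bundle with a connection, whose curvature is also denoted by $R$. Consider a variation of $\gamma$ by geodesics, with Jacobi field $J$, and a section $s$ over it that is parallel along each geodesic. The covariant derivative $D_Js$ across the variation satisfies
\begin{equation}\label{eq:DJ}
(D_Js)'=R(\gamma',J)s .
\end{equation}
We say that $s\in E_p$ is \emph{annihilated} along a geodesic from $p$ if its parallel translates are killed by all $R(X,Y)$. This is a closed condition. The next lemma is in the spirit of the Cartan--Ambrose--Hicks theorem.

\begin{lemma}\label{lemma:extend}
Let $s\in E_p$.
\begin{enumerate}
\item Suppose $s$ is annihilated along all geodesics from $p$ close to $\gamma$. Then its translate extends to a local parallel section at each point of $\gamma$ that is not conjugate to $p$.
\item Suppose the translates of $s$ along all geodesics from $p$ extend to local parallel sections. Then $s$ extends to a parallel section over $\widetilde M$.
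\item Suppose a parallel section over a ball $B$ is annihilated along all geodesics starting in $B$. Then it extends to a parallel section over $\widetilde M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:DJ}, the radial translate of $s$ is parallel for the connection pulled back by $\exp_p$. This gives (1). For (2), the germs of parallel sections form a Hausdorff manifold with a local isometry to $M$. In the component of the germ of $s$, all geodesics from that germ are defined for all time. By the Hopf--Rinow theorem this component is complete, hence covers $M$. Finally, each point of a geodesic $\gamma$ from $p\in B$ is nonconjugate to $\gamma(t)$ for some small $t$. So (3) follows from (1) and (2).
\end{proof}

\begin{lemma}\label{lemma:flatspace}
Let $\Pi$ be a hyperplane in a subspace $V\subset T_pM$. Suppose $\Pi$ is annihilated along the rays of a star-shaped domain in $V$. Then $\exp_p$ is a totally geodesic isometric immersion on this domain, and $\Pi$ is parallel along it.
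\end{lemma}

\begin{proof}
By \eqref{eq:DJ}, the translates of vectors in $\Pi$ are parallel over the domain. For $v\in V\setminus\Pi$ we have $V=\R v+\Pi$. So the Jacobi fields along $\gamma_v$ with $J(0)=0$ and $J'(0)\in V$ are $t$ times parallel fields. Hence $d\exp_p$ is parallel translation on $V$, and the radial field $X=t\gamma'$ satisfies $\nabla_JX=J$. Thus the tangent spaces $\R X+\Pi$ are parallel.
\end{proof}

\subsection{Sheared products}

\begin{proposition}\label{prop:shear}
Sheared products are complete and have higher rank.
\end{proposition}

\begin{proof}
The Hamiltonian of \eqref{eq:shear} is $H_1+H_2+2\mu_1\mu_2$, where $H_i$ is that of $g_i$ and $\mu_i$ is the momentum of $K_i$. These four functions Poisson commute. Let $\phi^i$ be the flow of $K_i$. Given geodesics $\gamma_i$ of $\Sigma_i$ with momenta $\mu_i$, set
\[
f(s_1,s_2)=\big(\phi^1_{\mu_2s_2}\gamma_1(s_1),\ \phi^2_{\mu_1s_1}\gamma_2(s_2)\big).
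\]
The geodesics of $g$ are the curves $t\mapsto f(t,t)$, so $g$ is complete. Translating and reparametrizing the $\gamma_i$ shows that $f$ maps every affinely parametrized line to a geodesic. Hence $f$ parametrizes a flat if neither $\gamma_i$ is constant. So a dense set of geodesics lie in flats, and higher rank follows by taking limits.
\end{proof}

\section{Flats in manifolds with higher rank}\label{sec:flats}

\subsection{Rank distribution}
For $v\in SM$, let $\cR_v\subset v^\perp$ consist of the vectors whose parallel translates along $\gamma_v$ are Jacobi fields. Its dimension is upper semicontinuous, hence locally constant on an open dense set $U\subset SM$ invariant under the geodesic flow. The bundle $\cR$ is smooth on $U$, since locally it is the kernel of $\int_{-T}^T\J_{\gamma_v'(t)}^2\,dt$, computed in a parallel frame, for large $T$. The next two results hold in every dimension.

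\begin{lemma}\label{lemma:totgeo}
If $v\in U$ and $w\in\cR_v$, then $R(v,w)w=0$. Moreover, $\cR$ is a totally geodesic distribution on $U\cap S_pM$ for each $p\in M$.
\end{lemma}

\begin{proof}
Let $N$ be the orthogonal complement of $\R\gamma'\oplus\cR$ along $\gamma=\gamma_v$. It is parallel and invariant under $\J=\J_{\gamma'}$. Extend $w$ to a section of $\cR$ that is parallel along geodesics, on a flow box around $\gamma$. Both $w$ and $tw$ are Jacobi fields along $\gamma$. Set
\[
b=(D_ww)^N,\qquad \beta=(D_{tw}w)^N-tb,\qquad \rho=R(\gamma',w)w .
\]
Thus $\beta$ is the $N$-component of the derivative of $w$ in the direction $w$ along the unit sphere. Differentiating $\J_v(w)=0$ in this direction gives $\J\beta=\rho$, so $\rho\in N$. By \eqref{eq:DJ}, we have $b'=\rho$ and $\beta'=-b$.

Identify tangent vectors to $SM$ with Jacobi fields. The $1$-form $J\mapsto\la w,J'\ra$ is invariant under the geodesic flow, and so is its differential
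\[
(I,J)\longmapsto\la D_Iw,J'\ra-\la D_Jw,I'\ra+R(I,J,\gamma',w).
\]
Taking $I=w$, we see that $\la b,J'\ra+\la\rho,J\ra$ is constant for every Jacobi field $J$ in $N$. Differentiating gives
\[
2\la\rho,J'\ra+\la\rho'-\J b,J\ra=0 .
\]
At any given time, $J$ and $J'$ are arbitrary in $N$. Hence $\rho=0$ and $\J b=0$. So $b$ is a parallel Jacobi field in $N$, and $b=0$. Then $\beta$ is also a parallel Jacobi field in $N$, and $\beta=0$.
\end{proof}

Let $\cZ$ be the set of $2$-planes that are tangent to a flat. It is closed.

\begin{proposition}\label{prop:flats}
If $M$ has finite volume and higher rank, then every tangent vector lies in a plane of $\cZ$.
\end{proposition}

\begin{proof}
We may assume that $v\in U\cap S_pM$ is recurrent. Let $w\in\cR_v$ be a unit vector. By Lemma~\ref{lemma:totgeo}, an arc $c(\theta)$, $|\theta|<\varepsilon$, of the great circle through $v$ and $w$ is tangent to $\cR$. The variation $\exp_p(tc(\theta))$ has Jacobi field $tE$, where $E$ is the translate of $c'(\theta)$. By \eqref{eq:DJ} and Lemma~\ref{lemma:totgeo}, we have $D_{tE}E=-\gamma'$. Hence $\exp_p$ is a totally geodesic isometric immersion on the double sector over this arc.

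The same holds at $\gamma_v(t_j)$, with a uniform $\varepsilon$, for return times $t_j\to\infty$. The sector with vertex $\gamma_v(t_j)$ contains the disk of radius $t_j\sin\varepsilon$ about $p$. So $\exp_p$ restricts to a flat on $\spn\{v,w\}$.
\end{proof}

Using recurrence to produce complete flats goes back to \cite{bbe}, in nonpositive curvature.

\subsection{Curvature}\label{subsec:curv}
From now on, $M$ is a complete $4$-manifold with finite volume and higher rank. Regard $R$ and the wedge product $*$ as symmetric bilinear forms on $\wedge^2T_pM$. If $\sigma\in\cZ$, then $R(\sigma,\cdot)$ vanishes on $\sigma\wedge T_pM$. Hence
\begin{equation}\label{eq:lambda}
\sigma\in\ker(R-\lambda*)
\end{equation}
for one of the finitely many roots $\lambda$ of $\det(R-\lambda*)$. Note that $R$ and $R-\lambda*$ have the same Jacobi operators.

\begin{lemma}\label{lemma:eta}
If all Jacobi operators at $p$ have rank at most $1$, then there are a $2$-form $\eta$ and a sign $\epsilon$ such that
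\begin{equation}\label{eq:Reta}
R(x,y,z,u)=\tfrac\epsilon3\big(2\eta(x,y)\eta(u,z)+\eta(x,z)\eta(u,y)-\eta(y,z)\eta(u,x)\big).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:flats}, for some $\lambda$ the planes in the kernel of $C=R-\lambda*$ cover an open subset of $T_pM$. So either $C$ has rank at most $2$, or $\ker C=\xi\wedge T_pM$ for some vector $\xi$.

In the second case, $C$ is nondegenerate on $\wedge^2(T_pM/\R\xi)$, and the generic $\J_v$ has rank $2$. If $C$ has rank $2$, its image is spanned by $2$-forms $\eta_1,\eta_2$. The kernels of the forms in this pencil do not cover an open set. So $\eta_1(v,\cdot)$ and $\eta_2(v,\cdot)$ are independent for generic $v$, and again $\J_v$ has rank $2$.

Thus $C$ has rank at most $1$, and $R(x,y,y,x)=\epsilon\,\eta(x,y)^2$. This determines $R$.
\end{proof}

Compare the study of almost isotropic curvature tensors in \cite{sss}.

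\begin{proposition}\label{prop:cn2}
If all Jacobi operators of $M$ have rank at most $1$, then the nullity has dimension at least $2$ at every point.
\end{proposition}

\begin{proof}
We must show that the open set $O$ where $\eta$ is nondegenerate is empty. On $O$, the form $\eta$ is smooth up to sign. If $\eta(v,w)=0$, the second Bianchi identity, applied to $v,w,z$ and evaluated on $v\wedge w$, reads
\[
(\nabla_v\eta)(v,w)\,\eta(w,z)+(\nabla_w\eta)(v,w)\,\eta(z,v)=0 .
\]
As $z$ is arbitrary, $(\nabla_v\eta)(v,w)=0$. So $\ker\eta(\gamma',\cdot)$ is parallel along each geodesic segment $\gamma$ in $O$.

On a flow box over $O$, choose an orthonormal frame $\{v,w_1,w_2,n\}$ that is parallel along geodesics, with $v=\gamma'$ and $\eta(v,w_i)=0$. The $w_i$ are Jacobi fields, and $\J_vn=Pn$ with $P=\epsilon\,\eta(v,n)^2\ne0$. The derivative of $w_2$ in the direction $w_1$ along the unit sphere has $n$-component
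\[
b=-\eta(w_1,w_2)/\eta(v,n),
\]
which is skew in $w_1,w_2$. As in Lemma~\ref{lemma:totgeo}, formula \eqref{eq:DJ} gives $\la D_{w_1}w_2,n\ra=-b'$ and
\[
b''=-R(v,w_1,w_2,n)=Pb/3 .
\]
The horizontal lifts of $w_1$ and $w_2$ are invariant under the geodesic flow, so their bracket projects to a Jacobi field. Its $n$-component is $-2b'$. Hence $b'''=-Pb'$.

It follows that $q=b^2$ satisfies $q'''=0$. Therefore $\frac43Pq^2=2qq''-(q')^2$ is a nonzero constant. The square of the Pfaffian of $\eta$ is $qP^2$, a constant multiple of $q^{-3}$, so it cannot tend to $0$ in finite time. Thus $\gamma$ never leaves $O$. Since $q$ is not constant, $\operatorname{Ric}(\gamma',\gamma')=P$ tends to $0$ as $t\to\infty$. This is impossible if $\gamma$ is recurrent.
\end{proof}

\section{Structure in the presence of a Jacobi operator of rank two}\label{sec:rank2}

In this section we assume that the open set $\cV=\{v\in SM:\operatorname{rank}\J_v=2\}$ is nonempty. Each $v\in\cV$ lies in exactly one plane of $\cZ$, namely $\sigma(v)=\ker\J_v$. If $\cV$ meets $S_pM$, it is dense in $S_pM$, and the nullity at $p$ has dimension at most $1$.

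\subsection{Deformations of a flat}
Fix $v\in\cV\cap S_pM$ and let $N=\sigma(v)^\perp$. Choose a small submanifold $\cY\subset\cV$ through $v$ whose tangent space is $N\oplus N$ in the horizontal--vertical splitting. The flats tangent to $\sigma(y)$, $y\in\cY$, form a smooth map
\[
\pi\colon Z=\cY\times\R^2\longrightarrow M .
\]
Let $F\cong\R^2$ be the flat through $v$, with $p$ as origin. The variation fields of the family along $F$ have affine tangential components. Their normal components form a space $W$ of fields that are Jacobi along every line of $F$. The map $J\mapsto(J,\nabla_vJ)(p)$ is an isomorphism $W\to N\oplus N$. Everything below applies equally to the other flats of the family.

For $x\in F$ and $u\in\R^2$, define a $2$-form on $W$ by
\[
\omega^x_u(I,J)=\la\nabla_uI,J\ra(x)-\la I,\nabla_uJ\ra(x).
\]
This is constant as $x$ moves in the direction $u$. So $u\mapsto\omega_u^x(I,J)$ is a Killing form on $\R^2$, and there is $\varrho\in\wedge^2W^*$ with
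\begin{equation}\label{eq:omega}
\omega^x_u=\omega^p_u+\det(x,u)\,\varrho .
\end{equation}
Let $L_x=\{J\in W:J(x)=0\}$. Then
\begin{align}
\la\nabla_uI,J\ra(x)&=\omega_u^x(I,J) &&\text{for } I\in L_x,\ J\in W,\label{eq:dual}\\
(\nabla_uI_x)(x)&=-(\partial_uI_x)(x) &&\text{for a smooth family } I_x\in L_x .\label{eq:move}
\end{align}
Let $\{v,w\}$ be an oriented orthonormal basis of $\R^2$. Where $\omega^x_v$ is nondegenerate, for instance along $\gamma_v$, the space $L_x$ is $2$-dimensional and $\nabla_v$ maps it onto the normal space $N_x$. There we define $A\in\operatorname{End}(N_x)$ by $\nabla_wJ=A\nabla_vJ$ for $J\in L_x$. By \eqref{eq:dual},
\begin{equation}\label{eq:pf}
(a\omega^x_v+b\omega^x_w)^2=\det(a+bA)\,(\omega^x_v)^2 .
\end{equation}
Differentiating $\omega_w^x$ in the direction $v$ shows that
\begin{equation}\label{eq:sym}
\varrho|_{L_x}=0\quad\text{if and only if}\quad A\text{ is symmetric.}
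\end{equation}

\begin{lemma}\label{lemma:null}
We have $\varrho\wedge\varrho=0$, and $\varrho\wedge\omega_u^x=0$ for all $x$ and $u$.
\end{lemma}

\begin{proof}
By continuity, we may assume that $v$ is recurrent. By \eqref{eq:omega} and \eqref{eq:pf}, $\tr A$ and $\det A$ are polynomials along $\gamma_v$. Whenever $\gamma_v'(t)\in\cV$, the operator $A$ is the derivative of $\sigma$ along the unit sphere, so it is bounded at the return times. Hence both polynomials are constant, which is the claim.
\end{proof}

So the quadratic form $u\mapsto(\omega_u^x)^2$ does not depend on $x$, and $\omega_v^x$ is nondegenerate for all $x$. In particular, $\pi$ is a submersion, and the tangent spaces to its fibers are the $L_x$. We call the two complex null directions of this quadratic form the \emph{roots} of $F$.

We compute curvature as follows. Let $e^1,e^2$ be pointwise independent normal Jacobi fields with zero Wronskian along a line with direction $u$. Let $e_1,e_2$ be the dual frame and $G=(\la e_i,e_j\ra)$. The matrix $\la\nabla_ue^i,e^j\ra$ is symmetric, hence equal to $\frac12(G^{-1})'$. Together with the Jacobi equation, this gives
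\begin{equation}\label{eq:Q}
\nabla_ue_i=\tfrac12\textstyle\sum_jG'_{ij}e^j,\qquad \big(\la\J_ue_i,e_j\ra\big)=\tfrac12G''-\tfrac34G'G^{-1}G' .
\end{equation}

\subsection{Roots}\label{subsec:roots}
Suppose first that the roots $u_1,u_2$ are distinct, and complexify if they are not real. Write $x=s_1u_1+s_2u_2$. The forms $\omega^p_{u_i}$ are decomposable and have nonzero wedge product. By Lemma~\ref{lemma:null}, there are a basis $(\psi_1,a_1,\psi_2,a_2)$ of $W^*$ and a constant $\kappa$ such that
\[
\omega^x_{u_1}=\psi_1\wedge(a_1-\kappa s_2\psi_2),\qquad \omega^x_{u_2}=\psi_2\wedge(a_2-\kappa s_1\psi_1),
\]
and $\varrho$ is a nonzero multiple of $\kappa\,\psi_1\wedge\psi_2$.

We have $L_x=\ell_1\oplus\ell_2$, where $\ell_1=L_x\cap\ker\omega^x_{u_2}$ is the line on which $\nabla_{u_2}$ vanishes, and similarly for $\ell_2$. By \eqref{eq:move}, and since $\omega^x_{u_2}$ does not depend on $s_2$, the line $\ell_1$ depends only on $s_1$. Likewise, $\ell_2$ depends only on $s_2$. Where $\psi_i(\ell_i)\neq0$, these lines are spanned by
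\begin{equation}\label{eq:Ji}
J_1=(1,\,z_1(s_1),\,0,\,\kappa s_1),\qquad J_2=(0,\,\kappa s_2,\,1,\,z_2(s_2)).
\end{equation}
This holds on an open dense set. Indeed, on an open set where $\psi_i(\ell_i)=0$ the line $\ell_i$ would be constant, contradicting \eqref{eq:move}.

Let $e^1,e^2\in\ker\psi_1\cap\ker\psi_2$ be dual to $a_1,a_2$. They have zero Wronskian along every line. By \eqref{eq:dual}, their dual frame is $e_i=\nabla_{u_i}J_i$. By \eqref{eq:move},
\begin{equation}\label{eq:G}
G=-\begin{pmatrix}z_1'(s_1)&\kappa\\ \kappa&z_2'(s_2)\end{pmatrix}.
\end{equation}
If $z_i$ were affine on an interval, the $i$th row of the second matrix in \eqref{eq:Q} would vanish there. Since $\J_v$ has rank $2$ near $p$,
\begin{equation}\label{eq:nonaffine}
z_i \text{ is not affine on any open set of small values of } s_i .
\end{equation}

\begin{lemma}\label{lemma:roots}
The roots are real. If $u$ is a double root, then $\omega^x_u=0$ for all $x\in F$.
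\end{lemma}

\begin{proof}
Suppose the roots are not real. Then $A$ is nowhere symmetric. By \eqref{eq:sym}, we have $\kappa\ne0$ and $\psi_i(\ell_i)\ne0$ everywhere. We may arrange that $u_2,\psi_2,a_2$ are the complex conjugates of $u_1,\psi_1,a_1$. Then $z_1$ is an entire function of $s_1$, and
\[
|z_1'|=|\la e_1,e_1\ra|\le\la e_1,\bar e_1\ra=|\kappa| .
\]
By Liouville's theorem $z_1$ is affine, contradicting \eqref{eq:nonaffine}.

Now let $u$ be a double root, and write $x=sv+yu$. We claim that $\nabla_u$ vanishes on $L_p$. Otherwise $A$ is not diagonalizable at $p$, so $\varrho|_{L_p}\ne0$. By Lemma~\ref{lemma:null} there is a basis of $W^*$ with $\varrho\in\R\,\psi_1\wedge\psi_2$ and
\[
\omega^p_v=\psi_1\wedge a_1+\psi_2\wedge a_2,\qquad \omega_u^p\equiv\textstyle\sum m_{ij}\,\psi_i\wedge a_j \pmod\varrho .
\]
The matrix $m$ is nilpotent because $u$ is a double root, and it is nonzero by \eqref{eq:dual}. So we may assume that $\omega^p_u\equiv\psi_1\wedge a_2$ modulo $\varrho$.

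Near $p$, let $J_1,J_2$ be the basis of $L_x$ dual to $\psi_1,\psi_2$, and define $e^1,e^2$ as before. By \eqref{eq:dual} and \eqref{eq:move},
\[
e_i=\nabla_vJ_i,\qquad\nabla_uJ_1=e_2,\qquad\nabla_uJ_2=0,\qquad G_{ij}=-\partial_s\,a_j(J_i).
\]
Thus $J_2$, $G_{12}$ and $G_{22}$ depend only on $s$. The identity $\omega^x_u(J_1,J_2)=0$ shows that $a_2(J_2)$ is affine in $s$, so $G_{22}$ is constant. Moreover, $\partial_y\,a_j(J_1)=-G_{2j}(s)$. So $J_1$ is affine in $y$, these formulas hold for all $y\in\R$, and $\partial_yG_{11}=G_{12}'(s)$. Since $G_{11}>0$ for all $y$, the entry $G_{12}$ is constant. Now \eqref{eq:Q} shows that $\J_v$ has rank at most $1$. This contradiction proves the claim.

The claim holds at all $x$ near $p$, so $L_x\subset\ker\omega_u^x$ there. By Lemma~\ref{lemma:null}, the forms $\omega_u^p$ and $\varrho$ have a common kernel vector $J\neq0$. If $\omega^x_u\ne0$ for some $x$ near $p$, then $J\in\ker\omega_u^{x'}=L_{x'}$ for all $x'$ near $x$, which is absurd. So $\omega^x_u$ vanishes near $p$, and hence everywhere by \eqref{eq:omega}.
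\end{proof}

The roots now define unit vector fields $u$ along $\pi$, parallel along each flat. Let $u^\perp$ be the rotation of $u$ by a right angle in the flat. The derivative of $u$ along a tangent vector to $Z$ with normal component $J\in W$ is
\begin{equation}\label{eq:Du}
D_Ju=\nabla_uJ+\nu(J)\,u^\perp .
\end{equation}
Here $\nu\in W^*$ does not depend on $x\in F$, since the tangential variation fields are affine.

\begin{proposition}\label{prop:double}
If the root is double for every $v\in\cV$, then $\widetilde M$ splits off a line.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:roots} and \eqref{eq:dual}, we have $du=\nu\,u^\perp$ along the fibers of $\pi$. Differentiating gives $\nu\wedge(du^\perp)^N=0$. Since $(du^\perp)^N=\nabla_{u^\perp}\colon L_x\to N_x$ is an isomorphism, $\nu$ vanishes on the fibers. So $u$ descends, near each point of $Z$, to a local vector field on $M$. This field is parallel along the flats of the family, whose tangent vectors fill an open set. Hence it is parallel.

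Thus, on a small ball $B$, the nullity is spanned by a parallel field. It is annihilated along $\gamma_v$ for every $v\in\cV$ over $B$, and hence for all $v$ over $B$. The result follows from Lemma~\ref{lemma:extend}(3) and the de Rham theorem.
\end{proof}

\subsection{Two real roots}
Assume now that $F$ has distinct real roots $u_1,u_2$. Let $\nu_1,\nu_2$ be the corresponding forms in \eqref{eq:Du}.

\begin{lemma}\label{lemma:congruence}
There are complementary planes $D_1,D_2\subset T_pM$ such that the kernel in \eqref{eq:lambda} is $D_1\wedge D_2$. Every unit vector $v_1+v_2$, with $0\ne v_i\in D_i$, lies in $\cV$. Its flat is tangent to $v_1\wedge v_2$ and has roots $v_1$ and $v_2$.
\end{lemma}

\begin{proof}
The planes $\sigma(v')$, for $v'\in S_pM$ near $v$, form a connected surface in the Grassmannian. By continuity, they lie in a single kernel $E=\ker(R-\lambda*)$. The cone over this surface has tangent space
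\[
T_\sigma=\spn\{\sigma,\ e_1\wedge u_2,\ u_1\wedge e_2\},
\]
where $e_i$ spans $\nabla_{u_i}\ell_i$. On $T_\sigma$, the form $*$ is indefinite with radical $\R\sigma$. So $T_\sigma$ contains only a curve of planes, and $\dim E\ge4$. Since $\J_v$ has rank $2$, we get $\dim E=4$.

Choose $\sigma$ in the surface outside the radical of $*|_E$. Then $T_\sigma$ is the $*$-orthogonal complement of $\sigma$ in $E$. So the radical of $*|_E$ lies in that of $T_\sigma$, and is therefore zero. Hence $E$ has signature $(2,2)$, and its $*$-orthogonal complement is spanned by two complementary planes $D_1,D_2$. This means that $E=D_1\wedge D_2$.

Since $R-\lambda*$ is nondegenerate on $\wedge^2D_1\oplus\wedge^2D_2$, the kernel of $\J_{v_1+v_2}$ is $v_1\wedge v_2$. Rotating $v_2$ in $D_2$ with $v_1$ fixed gives a nonzero $J\in L_p$ with $\nabla_{v_1}J=0$. So $v_1$ is a root, and similarly $v_2$.
\end{proof}

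The lemma applies at all points of a ball $B$ about $p$. Let $\Phi$ be the projection onto $D_1$ along $D_2$ on $B$.

\begin{proposition}\label{prop:Phi}
The field $\Phi$ extends to a field of rank $2$ projections on $\widetilde M$ such that $(\nabla_X\Phi)X=0$ for all $X$, and $D_1^\perp$ and $D_2^\perp$ are integrable.
\end{proposition}

\begin{proof}
We first work on $Z$, with $\cY$ small and coordinates $(y,s_1,s_2)$. Choose $\delta>0$ such that Lemma~\ref{lemma:congruence} and \eqref{eq:nonaffine} apply when $|s_1|,|s_2|<\delta$.

\emph{Step 1: $u_1$ is constant along $\ell_2$, and $u_2$ is constant along $\ell_1$.} By \eqref{eq:Du}, we must show that $\nu_1(\ell_2)=0$. This holds for $|s_2|<\delta$, since there $u_1$ stays in $D_1$ along the fibers while $u_1^\perp\notin D_1$. By \eqref{eq:Ji} and \eqref{eq:nonaffine}, it follows that
\begin{equation}\label{eq:nu}
\nu_1\text{ vanishes on }(0,\kappa,0,0),\ (0,0,1,0)\text{ and }(0,0,0,1).
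\end{equation}
Hence $\nu_1(\ell_2)=0$ for all $s_2$. The other case is symmetric.

Consequently, on a small piece of any fiber of $\pi$, the vectors $u_1$ and $u_2$ range independently over two arcs $\Gamma_1,\Gamma_2$ in the unit sphere. Define $D_i$ on all of $Z$ as the span of $u_i$ and the tangent to $\Gamma_i$. Its projection to $N_x$ is $\R e_i$, so $D_1$ and $D_2$ are complementary. It is constant along the fibers exactly where $\Gamma_i$ is part of a great circle.

The flats along an integral curve of $\ell_2$ all contain the geodesic $\gamma_{u_1}$, and $u_2$ is parallel along it in each of them. So $\Gamma_2$ is parallel along $\gamma_{u_1}$. Likewise, $\Gamma_1$ is parallel along $\gamma_{u_2}$.

\emph{Step 2: $D_1$ and $D_2$ are constant along the fibers.} By the last paragraph, $D_2$ is constant along the fibers in $Z_1=\{|s_2|<\delta\}$. So it descends locally from $Z_1$ to a plane field on $M$. Lines with direction $u_2$ are tangent to this plane field, so the tensor $S(X,Y)=\nabla_XY\bmod D_2$ on $D_2$ is skew. The arc $\Gamma_1$ lies in the linear space
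\[
E=\{X:\ \nabla_XD_2=0\ \text{ and }\ R(X,Y)Y=0\text{ for all }Y\in D_2\}.
\]
If $E\cap D_2\neq0$, then $S=0$ and $\sec(D_2)=0$. We show that this fails on a dense subset of $Z_1$.

If $\kappa\ne0$, then \eqref{eq:Q} gives $\nabla_{u_2}e_2=-\frac12z_2''\,e^2$. This is not a multiple of $e_2$ when $z_2''\ne0$, because $\la e_1,e_2\ra\neq0$. So $S\ne0$ on a dense set, by \eqref{eq:nonaffine}. If $\kappa=0$, the second matrix in \eqref{eq:Q} is diagonal, and its last entry depends only on $s_2$. That entry is nonzero for $|s_2|<\delta$, so $\sec(D_2)\ne0$ on a dense set.

Thus $\dim E\le2$ on a dense subset of $Z_1$, and by continuity $\Gamma_1$ is part of a great circle throughout $Z_1$. Translating along $u_2$ gives the same on all of $Z$. The argument for $\Gamma_2$ is symmetric.

So $\Phi$ descends, near each point of $Z$, to a local field of projections on $M$. For $X$ tangent to a flat of the family, $\Phi\gamma_X'$ is parallel along $\gamma_X$. Such $X$ fill an open set, so $(\nabla_X\Phi)X=0$ for all $X$.

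\emph{Step 3: $D_i^\perp$ is integrable.} By \eqref{eq:Du}, the $1$-form $\alpha=\la u_1,d\pi\ra$ on $Z$ satisfies
\[
d\alpha=\omega^x_{u_1}+\nu_1\wedge\la u_1^\perp,d\pi\ra .
\]
By \eqref{eq:nu}, $\nu_1$ vanishes on the kernel of the decomposable form $\omega^x_{u_1}$. Hence $(d\alpha)^2=0$. Let $J$ span $\ell_1$, so that $d\alpha(J,\cdot)=\la D_Ju_1,d\pi\ra$. Evaluate $(d\alpha)^2$ on $J$, a lift of $D_Ju_1\in D_1$, and lifts of two fields $X,Y\in D_1^\perp$. This gives $\la u_1,[X,Y]\ra=0$ for all $u_1\in\Gamma_1$. So $D_1^\perp$ is integrable, and likewise $D_2^\perp$.

\emph{Step 4: Extension to $\widetilde M$.} The tensor $T(X,Y)=(\nabla_X\Phi)Y$ is skew. Let $Q(X,Y,V)=[R(X,Y),\Phi]V$. The Ricci identity gives
\[
2(\nabla_XT)(Y,V)=Q(X,Y,V)-Q(Y,V,X)+Q(V,X,Y).
\]
So the solutions of $(\nabla_X\Phi)X=0$ correspond to the parallel sections $(\Phi,T)$ of a connection on $\operatorname{End}(TM)\oplus(\wedge^2T^*M\otimes TM)$.

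By Lemma~\ref{lemma:congruence}, Steps 1--3 apply to every direction over $B$ outside $D_1\cup D_2$. So $(\Phi,T)$ is annihilated along all geodesics starting in $B$, and it extends to $\widetilde M$ by Lemma~\ref{lemma:extend}(3). The remaining properties hold along a dense set of geodesics from $p$, hence everywhere.
\end{proof}

\begin{proposition}\label{prop:two}
If the roots are distinct for some $v\in\cV$, then $\widetilde M$ is a sheared product.
\end{proposition}

\begin{proof}
The foliations $D_1^\perp$ and $D_2^\perp$ give local product coordinates $(x_1,x_2)$, in which $D_i$ is dual to the span of the $dx_i$. Write $X=X_1+X_2$ with $X_i\in D_i$. The functions $H_i=|X_i|^2$ and $h=\la X_1,X_2\ra$ are first integrals of the geodesic flow, whose Hamiltonian is $H=H_1+H_2+2h$.

Geodesics tangent to $D_1$ remain so, which means that $H_1$ does not depend on $x_2$. Likewise, $H_2$ does not depend on $x_1$. So the $H_i$ define a locally product metric $g_0$, and $h$ Poisson commutes with both. Hence, on each chart, $h$ lies in the tensor product of the spaces of Killing fields of the two factors. Its rank in this tensor product is the same on all charts.

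We claim that this rank is at most $1$. Two Killing fields on a surface that are pointwise dependent on an open set are proportional. Apply this to each factor in turn. It shows that, if the claim fails, the metric pairing $D_1\times D_2\to\R$ is nondegenerate on a dense open set. There $\Phi\colon D_1^\perp\to D_1$ is an isomorphism.

Differentiating $\Phi^2=\Phi$ shows that $T(D_1,D_2)=0$, and that $T=\mathrm{vol}\otimes t$ on $D_1$ for some $t\in D_2$. Integrability of $D_1^\perp$ then reads
\[
\la t,Y\ra\,\Phi X=\la t,X\ra\,\Phi Y\qquad\text{for } X,Y\in D_1^\perp .
\]
On the dense set above, this forces $t\in D_1\cap D_2=0$. By symmetry, $T=0$. So $\widetilde M$ is locally a product of two surfaces whose tangent planes are identified by a parallel map. Hence it is flat, a contradiction.

Since $\widetilde M$ is simply-connected, we get $h=\mu_1\mu_2$ globally, where the $\mu_i$ are the momenta of vector fields $K_i$ that are Killing along the factors. If $h=0$, take $K_i=0$. The $\mu_i$ commute with $H$, so the $K_i$ are Killing fields of $\widetilde M$ and hence complete. The flow of $H_1+H_2=H-2\mu_1\mu_2$ is thus a composition of commuting complete flows. So $g_0$ is complete. By the de Rham theorem, $(\widetilde M,g_0)=\Sigma_1\times\Sigma_2$, and the metric of $\widetilde M$ is \eqref{eq:shear}.
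\end{proof}

\section{Structure of manifolds with conullity two}\label{sec:cn2}

In this section we assume that $M$ is not flat, has bounded curvature, and has nullity at least $2$ everywhere. Then $R=k\,\eta\otimes\eta$ with $\eta$ a unit decomposable $2$-form. Points with $k\neq0$ are called \emph{curved}.

A \emph{cylinder} is a local isometry $D\times\R^2\to M$, where $D$ is a surface. We write $\Pi$ for the plane field tangent to the factor $\R^2$. We use the following result.

\begin{theorem}[{Florit--Ziller \cite[Thm.~A]{flzi}}]\label{thm:FZ}
In a complete $n$-manifold with finite volume and nullity at least $n-2$, each component of the set of curved points is isometric to a quotient of $D\times\R^{n-2}$, for some surface $D$.
\end{theorem}

So every curved point lies in a cylinder of curved points. In particular, the nullity is parallel on the curved set, and nullity geodesics through curved points consist of curved points.

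\subsection{Ruled flats}
For $v\in T_xM$, let $\cN(v)\subset T_xM$ be the space of vectors annihilated along the whole geodesic $\gamma_v$. A flat is \emph{ruled by} a nonzero parallel tangent field $\xi$ if $\xi$ lies in the nullity at all of its points.

Along a ruled flat, parallel translation in $M$ is independent of the path. Its curved points form lines with direction $\xi$, along which the nullity is parallel. Therefore
\begin{equation}\label{eq:sameN}
\cN(v)=\cN(v')\quad\text{for $v,v'$ tangent to a ruled flat at $x$ and transverse to }\xi .
\end{equation}

\begin{lemma}\label{lemma:ruled}
Every flat is ruled.
\end{lemma}

\begin{proof}
At a curved point of a flat, $\eta$ vanishes on the tangent plane $\sigma$, so the nullity meets $\sigma$. If it equals $\sigma$ at all curved points, any $\xi$ will do. Otherwise it meets $\sigma$ in a line $\R\xi$ at some curved point, and hence along the whole line through that point with direction $\xi$. A nullity line through another curved point, with a different direction, would cross this one. The nullity at the crossing would contain $\sigma$, a contradiction.
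\end{proof}

A cylinder is \emph{anchored} if each point of $D$ is joined by a geodesic in $D$ to a point of nonzero curvature. A hyperplane $H\supset\Pi$ tangent to a cylinder is \emph{obstructed} if $\Pi\not\subset\cN(v)$ for some $v\in H$. This is an open condition on $H$ and its base point.

\begin{lemma}\label{lemma:label}
Let $H$ be an obstructed hyperplane at a point $x$ of an anchored cylinder. There is a unique line $\xi_H\subset\Pi$ contained in $\cN(v)$ for all $v\in H$. It is locally constant as $x$ and $H$ vary. If a flat through $x$ is tangent to $H$, is not tangent to $\Pi$, and is ruled by $\xi\in\Pi$, then $\xi\in\xi_H$.
\end{lemma}

\begin{proof}
We first claim that if a flat through $x$ contains a curved point and is ruled by $\xi$, then $\xi\in\Pi$. Let $H_0=\R\theta\oplus\Pi$, where $\theta$ points along a geodesic of $D$ to a point of nonzero curvature. The flat contains a line through $x$ that is tangent to $H_0$.

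If this line is not tangent to $\Pi$, it reaches a curved point of the cylinder. If it is tangent to $\Pi$, it stays in the cylinder. In that case, either it has direction $\xi$, or it crosses a line of curved points. At a curved point of the cylinder the nullity is $\Pi$, so the claim follows in all cases.

Choose $v\in H$ with $\Pi\not\subset\cN(v)$, and a flat $F$ through $v$ ruled by $\xi$. By the claim, $\xi\in\Pi$, so $F$ is tangent to $H$. Let $F'$ be a flat as in the last assertion, ruled by $\xi'\notin\R\xi$. As $\dim H=3$, the flats $F$ and $F'$ share a tangent vector $v'\notin\Pi$. Then $\xi,\xi'\in\cN(v')$. But $\cN(v')=\cN(v)$ by \eqref{eq:sameN}, a contradiction.

Any vector in $H\setminus\Pi$ is tangent to a ruled flat. Either this flat has no curved points, or it is ruled by $\xi$, by what we have just shown. So $\xi_H=\R\xi$ has the required properties.

Finally, let $\gamma_v(t_1)$ be a curved point whose nullity is not the translate of $\Pi$. For geodesics near $\gamma_v$, the line $\xi_H$ is the intersection of $\Pi$ with the translate of the nullity at time $t_1$. So it has a smooth unit generator $\xi$. By \eqref{eq:DJ}, each $D_J\xi$ is parallel along $\gamma_v$. It lies in both of these planes and is orthogonal to $\xi$, so it vanishes.
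\end{proof}

\subsection{Continuing a cylinder}
Let $x$ be a point of a cylinder and $\theta\perp\Pi$ a unit vector. Let $\tau(x,\theta)\in(0,\infty]$ be the largest number such that $\Pi$ is annihilated along the rays from $x$ to all points of $[0,\tau)\theta+\Pi$.

By Lemma~\ref{lemma:flatspace}, the \emph{strip} $S=\exp_x([0,\tau)\theta+\Pi)$ is a flat totally geodesic hypersurface along which $\Pi$ is parallel. The hyperplane $\R\theta\oplus\Pi$ is unobstructed exactly when $\tau(x,\pm\theta)=\infty$.

\begin{lemma}\label{lemma:strip}
For each $T<\tau(x,\theta)$, the cylinder can be continued over a neighborhood of the segment $\gamma_\theta([0,T])$. In particular, $\tau(x,\cdot)$ is lower semicontinuous.
\end{lemma}

\begin{proof}
Pull back the metric by the normal exponential map of $S$, which is an immersion up to a uniform distance. Let $h$ be the signed distance to $S$, and extend $\Pi$ by parallel translation along the normal geodesics. At a curved point, let $\mu$ be the sine of the largest angle between the nullity and $\Pi$. At other points, set $\mu=0$. Thus $\mu=0$ on $S$.

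If $\mu=0$ on a uniform neighborhood of the part of $S$ over $[0,T]$, then $\Pi$ is parallel there by \eqref{eq:DJ}, and this neighborhood is a cylinder. Let $t_0>0$ be the supremum of such $T$, and suppose $t_0<\tau$.

Below, implied constants depend only on the curvature bound. Fix a small $\varepsilon>0$. Then choose $w\ll\varepsilon$ such that the part $|h|\le2w$ over $[0,t_0-\varepsilon]$ is a cylinder. Its end face $Y$ is flat and totally geodesic. Let $t$ be the distance to $Y$, and consider
\[
\cT=\{0\le t\le2\varepsilon,\ \ 0\le h\le w\varphi(t)\},\qquad\varphi(t)=(1-t/2\varepsilon)^2 .
\]
We show that $m=\sup_{\cT}\mu$ is zero. Together with the same statement for $h\le0$, this contradicts the choice of $t_0$.

Along a geodesic normal to $Y$ we have $h''=O(h)$ and $h'(0)=0$. So $\la\nabla t,\nabla h\ra=O(\varepsilon h)$. Since $|\varphi'|\ge\varphi/\varepsilon$, the region $\cT$ contains the perpendiculars from each of its points to $S$ and to $Y$.

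On $\cT$, every vector $X$ satisfies $|\eta(X,\cdot)|\le|X^\perp|+m|X|$ at curved points, where $X^\perp$ is the component orthogonal to $\Pi$. By \eqref{eq:DJ}, it follows that $\nabla\Pi=O(hm)$. So $\Pi$ differs from its translate along the normals to $Y$ by $O(\varepsilon wm)$.

Let $X$ be a unit vector at a point of $\cT$ with $|X^\perp|\le m$. Let $J$ be the Jacobi field along the perpendicular to $S$ with $J'(0)=0$ and final value $X-dh(X)\nabla h$. Since $J''=O(|J^\perp|+m|J|)$, we get $J^\perp=O(m)$ and $J'=O(hm)$. Hence
\begin{equation}\label{eq:hessh}
\Hess h(X,X)=\int_0^h\big(|J'|^2-k\,\eta(J,\nabla h)^2\big)=O(wm^2).
\end{equation}
The same argument along the perpendicular to $Y$ gives
\begin{equation}\label{eq:hesst}
\Hess t(X,X)=O(\varepsilon m^2).
\end{equation}

Suppose $m>0$. Take a nullity geodesic through a curved point of $\cT$, whose unit tangent satisfies $|X^\perp|\ge m/2$ there. Parametrize it with speed $1/m$. Initially, $\frac19\le\dot t^2+\dot h^2\le4$. As long as it stays in $\cT$, \eqref{eq:hessh} and \eqref{eq:hesst} give $\ddot h=O(w)$ and $\ddot t=O(\varepsilon)$. Let $u=h-w\varphi(t)$, so that $u\le0$ initially. There are two cases.
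\begin{itemize}
\item If $|\dot t|\ge\frac15$ initially, orient the geodesic so that $\dot u\le0$. For a time $12\varepsilon$, or until it leaves $\cT$, we have $|\dot t|\geq\frac16$ and $\ddot u\le O(w)-w/(72\varepsilon^2)<0$.
\item Otherwise $|\dot h|\ge\frac14$ initially, and we orient it so that $\dot h<0$. For a time $5w$, or until it leaves $\cT$, we have $\dot h\le-\frac15$ and $\dot u<0$.
\end{itemize}
In both cases $u$ stays nonpositive, and the geodesic reaches $S$ or $Y$ with $(\dot t,\dot h)\neq0$. But it consists of curved points, and $\mu=0$ on $S\cup Y$. So at that point it is tangent to $\Pi$, which forces $\dot t=\dot h=0$. This is a contradiction.
\end{proof}

\subsection{Parallel vector field}

\begin{lemma}\label{lemma:point}
There are a point $y\in M$ and a nonzero $\xi\in T_yM$ such that $\xi\in\cN(v)$ for all $v\in T_yM$.
\end{lemma}

\begin{proof}
For curved $p$, let $r(p)=\min_\theta\tau(p,\theta)$. If $r(p)=\infty$ for some $p$, take $y=p$ and any nonzero $\xi\in\Pi$. Otherwise, choose $p$ with $r=r(p)<\inf r+\delta$, where $\delta^2\sup|k|<1$. Let $\theta_0$ attain the minimum, and set $y=\gamma_{\theta_0}(r)$.

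A curved point $\gamma_{\theta_0}(t)$ with $0\le t<r$ satisfies $r(\gamma_{\theta_0}(t))\le r-t$, so $t<\delta$. Hence $p$ has no conjugate points on $\gamma_{\theta_0}((0,r])$. Therefore
\[
(t,\theta,a)\longmapsto\exp_p(t\theta+a),\qquad 0<t<r,\quad \theta\text{ near }\theta_0,\quad a\in\Pi,
\]
is an anchored cylinder. It extends smoothly to the boundary $t=r$, which contains $y$.

Let $v\in T_yM$ point into this cylinder. For small $s>0$, consider the hyperplane $H=\R\gamma_v'(s)\oplus\Pi$. If $H$ were unobstructed, Lemma~\ref{lemma:strip} would continue the cylinder backward along $\gamma_v$ across $y$. This would give $\tau(p,\theta_0)>r$. So $H$ is obstructed.

The pairs $(v,s)$ form a connected set. By Lemma~\ref{lemma:label}, $\xi_H$ is a single line $\R\xi\subset\Pi$. So $\xi\in\cN(v)=\cN(-v)$ for all $v$ in an open half-space of $T_yM$, and by continuity for all $v$.
\end{proof}

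\begin{proposition}\label{prop:split}
The universal covering $\widetilde M$ splits off a line.
\end{proposition}

\begin{proof}
Let $y$ and $\xi$ be as in Lemma~\ref{lemma:point}, and let $\gamma$ be a geodesic from $y$. By Lemma~\ref{lemma:extend}(2) and the de Rham theorem, it suffices to show that the translate of $\xi$ extends to a local parallel field at each point of $\gamma$. If $\gamma$ has no points conjugate to $y$, this is Lemma~\ref{lemma:extend}(1).

Otherwise, there is a curved point $\gamma(t_0)$ whose nullity $\Pi$ does not contain $\gamma'(t_0)$. Let $H=\R\gamma'(t_0)\oplus\Pi$, and note that $\xi\in\Pi$. If $H$ is unobstructed, then Lemma~\ref{lemma:strip} continues the cylinder at $\gamma(t_0)$ along all of $\gamma$, and we are done.

Suppose $H$ is obstructed. By Lemma~\ref{lemma:flatspace}, $\gamma$ lies in a flat ruled by $\xi$. So $\xi_H=\R\xi$ by Lemma~\ref{lemma:label}. Since $\xi_H$ is locally constant, $\xi$ is annihilated along all geodesics close to $\gamma$. Now apply Lemma~\ref{lemma:extend}(1) with base points $\gamma(t)$, for $t$ near $t_0$.
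\end{proof}

\section{Proofs of Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Products $N\times\R$ have higher rank, and so do sheared products, by Proposition~\ref{prop:shear}. Conversely, let $M$ have higher rank. We may assume it is not flat.

If some Jacobi operator has rank $2$, the result follows from Lemma~\ref{lemma:roots} and Propositions~\ref{prop:double} and \ref{prop:two}. Otherwise, the nullity has dimension at least $2$ everywhere by Proposition~\ref{prop:cn2}, and Proposition~\ref{prop:split} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose $M$ is closed, has higher rank, and $\chi(M)\ne0$. By the Chern--Gauss--Bonnet theorem, $\widetilde M$ does not split off a line. So we are in the setting of Proposition~\ref{prop:two}. Assume that $K_1$ and $K_2$ are both nonzero.

Wherever Lemma~\ref{lemma:congruence} applies, the pair $\{D_1,D_2\}$ is determined by the flats through the point. Also, $\Phi$ is determined by any of its germs. So deck transformations preserve this pair, and hence $g_0$ and $h$. After passing to a double covering, they preserve each factor and each line $\R K_i$.

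If $K_i$ had no zeros, it would define a line field on this closed manifold, contradicting $\chi\neq0$. So each $\Sigma_i$ is a surface of revolution. If $\Sigma_i$ were a plane, the distance to the unique zero of $K_i$ would descend to an unbounded continuous function on a closed manifold. Hence both $\Sigma_i$ are spheres.

The converse is Proposition~\ref{prop:shear}. The last assertion follows because closed simply-connected $4$-manifolds have $\chi\ge2$.
\end{proof}

\begin{remark}
A sheared product of two spheres with $K_1,K_2\ne0$ is irreducible. It does not split off a line, as $\chi\neq0$. A splitting into two surfaces would make $D_1$ and $D_2$ orthogonal wherever Lemma~\ref{lemma:congruence} applies, which would force $K_1\otimes K_2=0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The curvature bound was used only in Section~\ref{sec:cn2}, where the nullity has dimension at least $2$ everywhere. In that case, if $M$ is not flat, Theorem~\ref{thm:FZ} provides a nonzero parallel vector field on a ball. If $M$ is real-analytic, this field is annihilated along every geodesic starting in the ball, by analytic continuation. So $\widetilde M$ splits off a line, by Lemma~\ref{lemma:extend}(3) and the de Rham theorem.
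\end{proof}

\end{document}
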